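\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CDGA}{\mathbf{CDGA}}
\newcommand{\sCR}{\mathbf{sCRing}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Deformation theory beyond Artin bases]{Deformation theory in model categories beyond Artin bases}
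\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deformations of a non-positively graded commutative DG-algebra over a local DG-Artin ring are Maurer--Cartan solutions modulo gauge. We prove that such a description exists along a surjection $A\to B$ if and only if the kernel of $H^0(A)\to H^0(B)$ is T-nilpotent, and that it holds along every surjection after stabilization. We also solve the lifting problems of Manetti and Meazzini in a large class of model categories, by deducing them from Nakayama's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over a field $\K$ of characteristic $0$, one deforms a commutative algebra by perturbing the differential of a free resolution. Two perturbations give the same deformation when they differ by a gauge transformation. Hinich \cite{H04} proved this for non-positively graded DG-algebras, with a local DG-Artin ring as base.

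Manetti and Meazzini \cite{MM} placed the result in a general framework. They define deformations in a left-proper model category along any \emph{small extension} $A\to B$, that is, any morphism for which Nakayama's lemma holds for flat objects. They prove that deformations are homotopy invariant when all cofibrations are flat. Their main comparison theorem concerns the category $\CDGA_\K^{\le0}$ and a local DG-Artin ring $A\to\K$. It identifies the deformations of an algebra with the strict deformations of a cofibrant resolution, and these with Maurer--Cartan solutions modulo gauge \cite[Thm.~7.5, Cor.~7.12]{MM}. The proof rests on lifting trivial idempotents and factorizations. These lifting problems are posed in \cite[Sec.~6]{MM} for abstract model categories and are treated there for DG-algebras over Artin bases.

The comparison was later extended to diagrams of algebras by Manetti and Meazzini \cite{MM2} and by Lepri and Manetti \cite{LM}. Pridham \cite{Pri} extended it to algebras over properads, weakened the boundedness assumption on the algebra, and treated unbounded algebras by means of contraderived categories. In these works the base is Artin or pro-Artin, and the arguments proceed along a tower of square-zero extensions. We ask for which bases, and in which model categories, the conclusions remain true.

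Our first main result answers the question about bases. Recall from Bass \cite{Bass} that an ideal is \emph{T-nilpotent} if every sequence $a_1,a_2,\ldots$ of its elements satisfies $a_1\cdots a_n=0$ for some $n$. Let $A\to B$ be any surjection in $\CDGA_\K^{\le0}$, with kernel $I$. We make no finiteness or completeness assumption.
\begin{enumerate}
\item The Maurer--Cartan description of the deformations of a $B$-algebra over $A$ \emph{always} holds stably, that is, up to adjoining acyclic pairs of variables to the resolution (Theorem~\ref{thm.stable}).
\item Every $B$-algebra has a resolution whose Maurer--Cartan solutions modulo gauge are exactly its deformations \emph{if and only if} the kernel of $H^0(A)\to H^0(B)$ is T-nilpotent (Theorem~\ref{thm.optimal}).
\item Deformations and strict deformations agree for every cofibrant $B$-algebra \emph{if and only if} $I^0$ is T-nilpotent, and this happens if and only if $A\to B$ is a small extension. In this case any semifree resolution can be used, and the gauge transformations are exponentials of derivations (Theorems~\ref{thm.small} and~\ref{thm.exp}).
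\end{enumerate}
Thus the comparison theorem of \cite{MM} holds along every surjection for which deformations are defined there. Items (1) and (2) go beyond that class: for example, (1) applies to $\K[t]\to\K$, and (2) applies whenever $H^0(A)$ is local Artin and $B\ne0$.

Our second main result is that the lifting theorems need neither derivations nor induction on the base. Consider a model category in which sequential colimits commute with finite limits and preserve flatness. Let $A\to B$ be a small extension satisfying two elementary properties of surjections (Definition~\ref{def.quotient}). Then reduction detects cofibrations and trivial fibrations between flat objects, and this property characterizes smallness (Theorem~\ref{thm.detect}). Weak equivalences, factorizations and trivial idempotents lift, and deformations of a fibrant-cofibrant object are the same as strict deformations (Theorems~\ref{thm.eep}--\ref{thm.strict}). This supplies the abstract statement suggested in \cite[Rem.~7.6]{MM}. It applies to unbounded DG-algebras, to simplicial rings of any characteristic, and to diagrams of any shape. The (CW,F)-factorizations need one further hypothesis, which cannot be omitted even in the setting of \cite{MM} (Example~\ref{ex.cwf}). We do not know whether the assumption on sequential colimits can be dropped.

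The abstract results come from lifting an idempotent to a mere endomorphism and passing to its telescope. For modules, such telescopes go back to \cite{Bass}; flat liftings of projective modules are studied in \cite{FHS}. Theorem~\ref{thm.eep} is a dual form of the equivalence extension property of \cite{KL,Sat}. Items (1) and (2) combine an infinite version of the stabilizations used by Chekanov \cite{Che} with the fibre product $A\times_BA$, familiar from \cite{S68}.

\section{Notation and preliminary results}

We fix a model category $\bM$ and a morphism $p\colon A\to B$, and refer to \cite{Hir} for the general theory. The undercategory of an object $P$ is denoted by $\bM_P$. The \emph{reduction} of $Y\in\bM_A$ is $\bar Y=Y\amalg_AB\in\bM_B$. Reduction is a left Quillen functor. We omit its right adjoint from the notation, so the unit is a morphism $\eta\colon Y\to\bar Y$.

As in \cite{MM}, a (C,FW)-factorization is a cofibration followed by a trivial fibration, and a (CW,F)-factorization is a trivial cofibration followed by a fibration. A \emph{trivial idempotent} is an idempotent weak equivalence. It splits as $\sigma\rho$, where $\rho\sigma=\id$ and $\rho,\sigma$ are weak equivalences \cite[Lemma~1.2]{MM}.

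\begin{lemma}\label{lem.hlp}
In a model category, let $Q$ be cofibrant and let $q\colon Y\to Z$ be a fibration with $Z$ fibrant. If $u\colon Q\to Y$ and $v\colon Q\to Z$ satisfy $qu=v$ in the homotopy category, then $u$ is homotopic to a morphism $u'$ with $qu'=v$.
\end{lemma}

\begin{proof}
There is a left homotopy from $qu$ to $v$. The inclusion of one end of the cylinder is a trivial cofibration, so the homotopy lifts to one starting at $u$.
\end{proof}

The \emph{telescope} $\Tel(f)$ of an endomorphism $f\colon C\to C$ is the colimit of
\[ C\xrightarrow{f}C\xrightarrow{f}C\xrightarrow{f}\cdots. \]
The first term gives a morphism $C\to\Tel(f)$, and every $q\colon C\to Y$ with $qf=q$ induces a morphism $\Tel(f)\to Y$. Reduction commutes with telescopes. If $f=\sigma\rho$ with $\rho\colon C\to Z$ and $\rho\sigma=\id_Z$, then $C\to\Tel(f)$ is identified with $\rho$. We write $\Fix(f)$ for the equalizer of $f$ and $\id_C$.

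\begin{lemma}\label{lem.tel}
Assume that sequential colimits commute with finite limits in $\bM$. If $qf=q$ and $\Tel(f)\to Y$ is an isomorphism, then the composite $\Fix(f)\to C\xrightarrow{q}Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Applying $f$ to each term gives an endomorphism of the sequence above. Since $qf=q$, it induces the identity on the colimit $Y$. Its equalizer with the identity is the constant sequence with value $\Fix(f)$. Passing to the colimit, $\Fix(f)\to Y$ is the equalizer of $\id_Y$ with itself.
\end{proof}

\section{Deformations and their homotopy invariance}

We shall use only the following properties of flatness.

\begin{definition}\label{def.flat}
A class of objects of $\bM_A$ is \textbf{admissible} if:
\begin{itemize}
\item[(F1)] it contains $A$, and it contains the target of every cofibration whose source it contains;
\item[(F2)] reduction preserves weak equivalences between its members;
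\item[(F3)] it is closed under sequential colimits.
\end{itemize}
We fix such a class and call its members \textbf{flat}.
\end{definition}

A retract is the telescope of an idempotent, so retracts of flat objects are flat.

\begin{example}
In \cite[Def.~2.9]{MM}, a morphism $A\to Y$ is called flat if $-\amalg_AY$ preserves pullback squares of trivial fibrations. If all cofibrations are flat in this sense, then (F1) and (F2) hold by \cite[Lemmas~2.5, 2.11, 2.12]{MM}. Condition (F3) holds as soon as sequential colimits preserve pullback squares and trivial fibrations.
\end{example}

\begin{definition}
Let $X\in\bM_B$ be fibrant. A \textbf{deformation} of $X$ over $A$ is a morphism $Y\to X$ in $\bM_A$ such that $Y$ is flat and $\bar Y\to X$ is a weak equivalence. It is \textbf{strict} if $\bar Y\to X$ is an isomorphism. We denote by $\Def_X(A)$ the class of deformations modulo zigzags of weak equivalences over $X$, and by $\D_X(A)$ the class of strict deformations modulo isomorphisms over $X$.

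We call $p$ \textbf{small}, or a small extension, if a morphism of flat objects is an isomorphism (resp.\ a weak equivalence) whenever its reduction is.
\end{definition}

For small $p$ these are the definitions of \cite[Secs.~4 and~7]{MM}. The next statement removes the properness, flatness and smallness hypotheses from \cite[Thm.~5.3]{MM}. It uses only (F1) and (F2), which the cofibrant objects always satisfy. It is probably known to experts; compare the definition of deformations in \cite{H04}.

\begin{theorem}\label{thm.inv}
A weak equivalence $X\to X'$ of fibrant objects of $\bM_B$ induces a bijection $\Def_X(A)\to\Def_{X'}(A)$. Moreover, if $Y\to X$ and $Y'\to X$ are equivalent deformations, with $Y$ cofibrant and $Y'\to X$ a fibration, then there is a weak equivalence $Y\to Y'$ over $X$.
\end{theorem}

\begin{proof}
Consider the morphisms $Y\to X$ of $\Ho(\bM_A)$ whose derived adjoint is invertible. For the first claim it suffices to identify $\Def_X(A)$ with their isomorphism classes over $X$.

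By (F1) and (F2), reduction computes its own derived functor on flat objects. Hence every deformation defines such a class, and equivalent deformations define the same class. Every class is represented by an actual morphism with cofibrant source, which is a deformation.

Suppose that $Y$ and $Y'$ define the same class. Using factorizations, we may replace them by equivalent deformations with $Y$ cofibrant and $Y'\to X$ a fibration. There is then a weak equivalence $Y\to Y'$ commuting with the maps to $X$ in $\Ho(\bM_A)$. Lemma~\ref{lem.hlp} makes it commute strictly. This proves both claims.
\end{proof}

\section{Lifting problems}\label{sec.lifting}

In this section we assume that sequential colimits commute with finite limits in $\bM$. This is true in every locally finitely presentable category.

\begin{definition}\label{def.quotient}
The morphism $p$ is a \textbf{quotient} if:
\begin{itemize}
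\item[(Q1)] for $Y\in\bM_A$ and $Z\in\bM_B$, a morphism $Y\to Z$ in $\bM_A$ is a fibration if and only if its adjoint $\bar Y\to Z$ is;
\item[(Q2)] for every trivial fibration $S\to R$ in $\bM_A$, the morphism $S\to R\times_{\bar R}\bar S$ is a fibration.
\end{itemize}
It is a \textbf{strong quotient} if, in addition, (Q2) holds for all fibrations $S\to R$.
\end{definition}

Surjections of commutative algebras are quotients (Lemma~\ref{lem.surj}). By (Q1), every unit $Y\to\bar Y$ is a fibration, and reduction preserves fibrations. By (F2) it then preserves trivial fibrations between flat objects.

\subsection{Detecting cofibrations and fibrations}

The first lemma is the argument of \cite[Thm.~6.3]{MM}.

\begin{lemma}\label{lem.endo}
Let $p$ be a quotient and let $P\xrightarrow{i}C\xrightarrow{q}Y$ be a (C,FW)-factorization, with $P$ and $Y$ flat. Every endomorphism of $\bar C$ under $\bar P$ and over $\bar Y$ is the reduction of an endomorphism $f$ of $C$ with $fi=i$ and $qf=q$. If $p$ is a strong quotient, the same holds for (CW,F)-factorizations.
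\end{lemma}

\begin{proof}
The given endomorphism and $q$ define a morphism $C\to Y\times_{\bar Y}\bar C$ under $P$. We have to lift it, under $P$, along the fibration $(q,\eta)\colon C\to Y\times_{\bar Y}\bar C$. In the second case $i$ is a trivial cofibration. In the first case $Y\times_{\bar Y}\bar C\to Y$ is a pullback of the trivial fibration $\bar q$, so $(q,\eta)$ is a weak equivalence.
\end{proof}

\begin{theorem}\label{thm.detect}
For a quotient $p$ the following conditions are equivalent:
\begin{enumerate}
\item $p$ is small;
\item a morphism of flat objects is a cofibration (resp.\ a trivial fibration) if and only if its reduction is.
\end{enumerate}
If $p$ is a small strong quotient, then (2) also holds for fibrations.
\end{theorem}

\begin{proof}
Assume (1). Let $g\colon P\to Y$ be a morphism of flat objects, with a (C,FW)-factorization $P\xrightarrow{i}C\xrightarrow{q}Y$.

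If $\bar g$ is a cofibration, then $\bar q$ has a section $\sigma$ under $\bar P$. Lift $\sigma\bar q$ to an endomorphism $f$ as in Lemma~\ref{lem.endo}. The morphism of flat objects $\Tel(f)\to Y$ reduces to an isomorphism, so it is an isomorphism. By Lemma~\ref{lem.tel}, $\Fix(f)\to Y$ is an isomorphism too. Since $i$ factors through $\Fix(f)$, the morphism $q$ has a section under $P$. Thus $g$ is a retract of $i$.

If $\bar g$ is a trivial fibration, then $\bar i$ has a retraction $\rho$ over $\bar Y$. Lift $\bar i\rho$ to an endomorphism $f$ as in Lemma~\ref{lem.endo}. Now $P\to C\to\Tel(f)$ reduces to an isomorphism, so it is an isomorphism. Hence $i$ has a retraction over $Y$, and $g$ is a retract of $q$. For a strong quotient, the same argument with a (CW,F)-factorization treats fibrations.

Assume (2). If $\bar g$ is an isomorphism, then $g$ is both a cofibration and a trivial fibration. It has the lifting property against itself, so it is an isomorphism. If $\bar g$ is a weak equivalence, take a (CW,F)-factorization $g=qi$. Then $\bar q$ is a trivial fibration, so $q$ is one, and $g$ is a weak equivalence.
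\end{proof}

\subsection{Lifting of weak equivalences and factorizations}

For the rest of Section~\ref{sec.lifting}, $p$ is a small quotient.

\begin{theorem}\label{thm.eep}
Let $P\to Y$ be a cofibration of flat objects, $\bar P\to Z$ a cofibration in $\bM_B$, and $w\colon\bar Y\to Z$ a weak equivalence under $\bar P$. Then there are a cofibration $P\to Q$ reducing to $\bar P\to Z$ and a weak equivalence $Y\to Q$ under $P$ reducing to $w$.
\end{theorem}

\begin{proof}
Take a (CW,F)-factorization $Y\to C\to Z$ of $w\eta$. By (Q1), the adjoint $\rho\colon\bar C\to Z$ is a trivial fibration, so it has a section $\sigma$ under $\bar P$.

In the model category of objects under $P$ and over $Z$, the object $C$ is cofibrant, while $\bar C$ is fibrant and weakly equivalent to the final object. Hence the morphisms $\eta$ and $\sigma\rho\eta$ from $C$ to $\bar C$ agree in its homotopy category. Lemma~\ref{lem.hlp}, applied to the fibration $\eta$ and to $u=\id_C$, gives an endomorphism $f$ of $C$ under $P$ with $\bar f=\sigma\rho$.

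The object $Q=\Tel(f)$ is flat, and $Y\to C\to Q$ reduces to $w$. This morphism is a weak equivalence because $p$ is small, and $P\to Q$ is a cofibration by Theorem~\ref{thm.detect}.
\end{proof}

\begin{theorem}\label{thm.fact}
Let $g\colon P\to S$ be a morphism of flat objects.
\begin{enumerate}
\item Every (C,FW)-factorization $\bar P\to Z\to\bar S$ of $\bar g$ is the reduction of a (C,FW)-factorization of $g$.
\item Every factorization $\bar P\to Z\to\bar S$ of $\bar g$ beginning with a trivial cofibration is the reduction of such a factorization of $g$. If $p$ is a strong quotient, (CW,F)-factorizations lift to (CW,F)-factorizations.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take a (C,FW)-factorization $P\to Y\to Z\times_{\bar S}S$. Then $Y\to S$ is a weak equivalence of flat objects, so $\bar Y\to Z$ is a weak equivalence. Let $Y\to Q$ be the lifting given by Theorem~\ref{thm.eep}. In the category of objects under $P$ and over $\bar S$, the object $Q$ is cofibrant and $S$ is fibrant. The zigzag $Q\leftarrow Y\to S$ is therefore represented by a morphism $Q\to S$ of this category. Its reduction is $Z\to\bar S$, so it is a trivial fibration by Theorem~\ref{thm.detect}.

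(2) Theorem~\ref{thm.eep} with $Y=P$ gives a trivial cofibration $P\to Q$ with $\bar Q=Z$. Lift $Q\to Z\to\bar S$, under $P$, along the fibration $S\to\bar S$. The last claim follows from Theorem~\ref{thm.detect}.
\end{proof}

\subsection{Lifting of trivial idempotents}

\begin{theorem}\label{thm.idem}
Let $g\colon P\to R$ be a cofibration of flat objects, with $R$ fibrant. Let $e$ and $\epsilon$ be trivial idempotents of $P$ and $\bar R$ such that $\epsilon\bar g=\bar g\,\bar e$. Assume that $\bM$ is left-proper or that $e=\id_P$. Then $\epsilon$ is the reduction of a trivial idempotent $f$ of $R$ with $fg=ge$.
\end{theorem}

\begin{proof}
Split $e=jq$ through $P_0$ and $\epsilon=\sigma\rho$ through $Z$. The morphism $\gamma=\rho\,\bar g\,\bar j\colon\bar P_0\to Z$ satisfies $\gamma\bar q=\rho\bar g$ and $\sigma\gamma=\bar g\,\bar j$. It is thus a retract of $\bar g$, and a cofibration.

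Put $Y=R\amalg_PP_0$. By our assumption, $R\to Y$ is a weak equivalence of flat objects. Hence $\rho$ induces a weak equivalence $\bar Y\to Z$ under $\bar P_0$. Theorem~\ref{thm.eep} gives a cofibration $h\colon P_0\to Q$ and a weak equivalence $r\colon R\to Q$ with $\bar r=\rho$ and $rg=hq$.

We now work in $\bM_{P_0}$, where $R$ has structure morphism $gj$. Since $Q$ is cofibrant and $R$ is fibrant, there is $s_0\colon Q\to R$ with $rs_0=\id$ in $\Ho(\bM_{P_0})$. In this homotopy category
\[ \rho\eta s_0=\eta rs_0=\eta=\rho\sigma\eta, \]
and so $\eta s_0=\sigma\eta$. The object $\bar R$ is fibrant by (Q1), so Lemma~\ref{lem.hlp} gives $s\colon Q\to R$ under $P_0$ with $\bar s=\sigma$. Then $rs$ reduces to the identity and is invertible. The idempotent $f=s(rs)^{-1}r$ reduces to $\epsilon$, so it is trivial. Finally $fg=shq=gjq=ge$.
\end{proof}

\subsection{Strict deformations}

\begin{theorem}\label{thm.strict}
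Let $R\in\bM_B$ be fibrant and cofibrant. Then every strict deformation of $R$ is cofibrant in $\bM_A$, and $\D_R(A)\to\Def_R(A)$ is bijective.
\end{theorem}

\begin{proof}
A strict deformation $Y\to R$ has cofibrant source by Theorem~\ref{thm.detect}, and is a fibration by (Q1). By Theorem~\ref{thm.inv}, two equivalent strict deformations are joined by a morphism over $R$. This is an isomorphism because $p$ is small. For surjectivity, represent a deformation by a cofibrant object $Y$ and apply Theorem~\ref{thm.eep} to $\bar Y\to R$, with $P=A$.
\end{proof}

\begin{example}
Smallness alone is not enough. In $\CDGA_\K^{\le0}$ the diagonal $\K\to B=\K\times\K$ is small. The cofibrant $B$-algebra $\K\times\K[z,dz]$, with $z$ of degree $-1$, is weakly equivalent to $B$. It has a deformation over $\K$, but no strict one.
\end{example}

\section{Small extensions of commutative algebras}

Now $\bM$ is one of the following categories: $\CDGA_\K^{\le0}$, its unbounded version $\CDGA_\K$, or the category $\sCR$ of simplicial commutative rings. The fibrations of $\CDGA_\K$ are the surjections. In the other two cases they are the maps whose cokernel (normalized, in the simplicial case) is concentrated in degree $0$. All objects are fibrant and trivial fibrations are surjective. In the simplicial case we write $H^{-n}$ for $\pi_n$.

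Modules are accordingly non-positively graded, unbounded or simplicial. An $A$-module or $A$-algebra $N$ is \emph{flat} if $-\otimes_AN$ is exact and preserves weak equivalences of modules. In $\CDGA_\K^{\le0}$ this is the notion of \cite{MM}, by \cite[Thm.~3.2]{MM}. Flatness is preserved by base change, cones, direct sums and sequential colimits. Cofibrant modules and cofibrations of algebras are flat; see \cite[Ex.~2.18, Cor.~3.4]{MM} and \cite[II.6]{Qui}. A weak equivalence of flat modules remains one after tensoring with any module, as one sees by taking a flat resolution of the latter. Thus flat algebras form an admissible class.

From now on $p\colon A\to B$ is surjective, with kernel $I$.

\begin{lemma}\label{lem.surj}
The morphism $p$ is a quotient. It is a strong quotient if $\bM=\CDGA_\K$ or if $I$ is generated in degree $0$.
\end{lemma}

\begin{proof}
The two maps in (Q1) have the same image. For any $S\to R$, the cokernel of $S\to R\times_{\bar R}\bar S$ equals that of $IS\to IR$. It vanishes if $S\to R$ is surjective. If $I$ is generated in degree $0$, it is a quotient of a direct sum of copies of the cokernel of $S\to R$.
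\end{proof}

We recall two observations of Bass \cite{Bass}. Let $J$ be a T-nilpotent ideal and let $N\ne0$ be a module. Then $N\ne JN$, since otherwise we could choose $a_1,a_2,\ldots\in J$ successively with $a_1\cdots a_nN\neq0$. Similarly, some nonzero element of $N$ is killed by $J$. For graded modules it is enough to consider homogeneous sequences.

\begin{lemma}\label{lem.naka}
In $\CDGA_\K^{\le0}$ or $\sCR$, assume that $J=\ker(H^0(A)\to H^0(B))$ is T-nilpotent. Then a morphism of flat $A$-algebras is a weak equivalence if its reduction is.
\end{lemma}

\begin{proof}
The cone $N$ is flat, so $\bar N$ is the derived tensor product of $N$ with $B$. If $H^n(N)$ were its top nonzero cohomology module, the K\"unneth spectral sequence would give $H^n(\bar N)=H^n(N)/JH^n(N)\ne0$.
\end{proof}

We say that $I$ satisfies \textbf{condition (T)} in the following cases: in $\CDGA_\K^{\le0}$, if $I^0$ is T-nilpotent; in $\CDGA_\K$, if $I$ is T-nilpotent for homogeneous sequences; in $\sCR$, if every $I_n$ is T-nilpotent.

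\begin{theorem}\label{thm.small}
The following conditions are equivalent:
\begin{enumerate}
\item $I$ satisfies (T);
\item $p$ is small;
\item every flat $A$-algebra with cofibrant reduction is cofibrant;
\item $\D_R(A)\to\Def_R(A)$ is bijective for every cofibrant $B$-algebra $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then $N=IN$ implies $N=0$ for every module $N$; in the non-positive case, look at the top nonzero degree of $N$. Let $g\colon Y\to Y'$ be a morphism of flat algebras. If $\bar g$ is an isomorphism, the cokernel of $g$ therefore vanishes. Since $I\otimes_AY'\to Y'$ is injective, the kernel $N$ satisfies $IN=N\cap IY=N$, and vanishes too.

Suppose that $\bar g$ is a weak equivalence. By Lemma~\ref{lem.naka} we need only consider $\CDGA_\K$. By the second observation of Bass, $A$ is the union of a continuous well-ordered chain of DG-ideals, starting from $0$, whose successive quotients $L$ are killed by $I$. If $N$ is the cone of $g$, then $\bar N$ is flat over $B$ and acyclic, so every $L\otimes_AN=L\otimes_B\bar N$ is acyclic. As $-\otimes_AN$ is exact, transfinite induction shows that $N$ is acyclic. This proves (2).

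Condition (2) implies (3) and (4) by Lemma~\ref{lem.surj} and Theorem~\ref{thm.strict}.

Finally let $a_1,a_2,\ldots$ be a sequence violating (T). Let $G_i$ be the module freely generated by one element $x_i$; thus $G_i=Ax_i\oplus A\,dx_i$ in the DG cases, and $G_i=A[\Delta^n]$ if the sequence lies in $I_n$. Choose the degrees so that $x_i\mapsto a_ix_{i+1}$ defines a morphism $G_i\to G_{i+1}$. The colimit $N$ is flat and $\bar N=0$, while $x_1$ has nonzero image in $N$. Replacing $N$ by the cone of its identity, we may assume that it is acyclic.

The trivial square-zero extension $Y=A\oplus N\oplus N$ is a strict deformation of $B$. It is equivalent, but not isomorphic, to $A$. So (4) fails.

If $Y$ were cofibrant, $A\to Y$ would be a trivial cofibration, and every surjection of $A$-algebras onto $Y$ would split. Applying this to trivial extensions shows that $N$ is projective as a graded module (resp.\ in each simplicial degree). Applying it to $(A\oplus N)\otimes_A(A\oplus N)\to Y$ gives $N\otimes_AN=0$: the images under a section of $x$ in the first copy of $N$ and $y$ in the second have product $x\otimes y$. By the dual basis lemma, these two properties force $N=0$. So (3) fails.
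\end{proof}

\begin{example}\label{ex.cwf}
In $\CDGA_\K^{\le0}$, let $A=\K[\varepsilon]$ with $\varepsilon$ a cocycle of degree $-1$, and let $B=\K$. Consider $g\colon A\to A[x]$ with $x$ of degree $0$. Its reduction $\K\to\K[x]$ is a fibration. But $g$ is not, since $\varepsilon x$ is not in its image. The only flat algebra with reduction $\K$ is $A$, so the (CW,F)-factorization $\K=\K\to\K[x]$ does not lift.

Thus \cite[Thm.~6.15]{MM}, and the case of fibrations in \cite[Lemma~6.2]{MM}, require an extra hypothesis such as the one in Lemma~\ref{lem.surj}. This does not affect \cite[Sec.~7]{MM}, which uses that theorem only to lift trivial cofibrations.
\end{example}

\begin{remark}
Consider diagrams of any shape in one of our three categories, with the projective model structure. Cofibrations are in particular objectwise cofibrations, so objectwise flat diagrams form an admissible class. The remaining hypotheses of Section~\ref{sec.lifting} are checked objectwise. Its results therefore hold along any surjection of diagrams satisfying (T) objectwise.
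\end{remark}

\section{Deformations of DG-algebras}

We now work in $\CDGA_\K^{\le0}$, with $p\colon A\to B$ an arbitrary surjection. Unadorned tensor products are over $\K$. An extension $C\to C[x]$ that is polynomial as a graded algebra is semifree, whatever its differential. Indeed, the differential of a variable involves only variables of higher degree. Here $x$ stands for a family of variables.

Let $X$ be a $B$-algebra and let $R=B[x]\to X$ be a semifree resolution. A \textbf{perturbation} of $R$ is a differential $\delta$ on the graded algebra $A[x]$ which extends $d_A$ and reduces to $d_R$. Fix a derivation $d$ of degree $1$ with these two properties, and put
\[ L=\Der_A^*(A[x],I[x]). \]
The perturbations are the derivations $d+\xi$, where $\xi\in L^1$ solves the Maurer--Cartan equation
\begin{equation}\label{equ.mc}
d^2+[d,\xi]+\tfrac12[\xi,\xi]=0 .
\end{equation}
If $p$ has a section, we can choose $d$ with $d^2=0$, and $L$ is then a DG-Lie algebra. For $B=\K$ it is $\Der^*_\K(R,R\otimes I)$, which equals $\Der^*_\K(R,R)\otimes I$ when $A$ is Artin.

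Let $\MC_R(A)$ be the set of solutions of \eqref{equ.mc}. The \textbf{gauge group} $G_R(A)$ consists of the automorphisms of the graded $A$-algebra $A[x]$ which reduce to the identity. It acts on perturbations by conjugation. Perturbations are semifree, hence flat, so we have a map
\[ \mu_R\colon \MC_R(A)/G_R(A)\longrightarrow\Def_X(A). \]
By Theorem~\ref{thm.inv}, its target is identified with $\Def_R(A)$.

\subsection{Small extensions}

\begin{theorem}\label{thm.exp}
If $I^0$ is T-nilpotent, then $\mu_R$ is bijective for every semifree resolution $R\to X$. Moreover the elements of $L^0$ are locally nilpotent, and $\exp\colon L^0\to G_R(A)$ is bijective.
\end{theorem}

\begin{proof}
Let $Y$ be a strict deformation of $R$. Lifting the variables gives a morphism of graded algebras $A[x]\to Y$. It is bijective by the first paragraph of the proof of Theorem~\ref{thm.small}, which does not use compatibility with differentials. Hence $\MC_R(A)/G_R(A)=\D_R(A)$, and Theorem~\ref{thm.small} applies.

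Let $\theta\colon A[x]\to I[x]$ be $A$-linear of degree $0$. Its telescope is a graded module $N$ with $N=IN$. So $N=0$, which says that $\theta$ is locally nilpotent. This applies to $\theta\in L^0$, and to $\varphi-\id$ for $\varphi\in G_R(A)$. Thus $e^\theta$ and $\log\varphi$ are defined, and $e^\theta\in G_R(A)$. The operator $e^{t\log\varphi}$ is polynomial in $t$ on each element and is multiplicative for $t\in\mathbb N$. Differentiating at $t=0$ gives $\log\varphi\in L^0$.
\end{proof}

\begin{remark}
Local nilpotence on $A[x_1,x_2,\ldots]$, with variables of degree $0$, forces $I^0$ to be T-nilpotent: consider the derivation $x_i\mapsto a_ix_{i+1}$.

If $p$ has a section, the theorem holds for any cofibrant $R$, with $R\otimes_BA$ in place of $A[x]$. This graded algebra is a retract of a polynomial one, so the proof applies once we know that perturbations are flat. For this, filter a perturbation by the submodules generated in degrees $\ge-n$. The successive quotients are shifts of modules $A\otimes_{A^0}V$ with $V$ projective over $A^0$, and flatness follows. For $B=\K$ and $A$ Artin we recover \cite[Cor.~7.12]{MM}.
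\end{remark}

\subsection{Arbitrary surjections}

For an infinite cardinal $\kappa$, let $E_\kappa=\K[z,dz]$ be the free DG-algebra on $\kappa$ generators $z$ in each negative degree. The augmentation $E_\kappa\to\K$ is a weak equivalence, and $E_\kappa\otimes E_\kappa\cong E_\kappa$. The composite $R\otimes E_\kappa\to R\to X$ is again a semifree resolution.

\begin{lemma}\label{lem.stable}
Let $\varphi\colon Y\to Y'$ be a weak equivalence of semifree $C$-algebras, each with at most $\kappa$ variables. There is an isomorphism of $C$-algebras $\Phi\colon Y\otimes E_\kappa\to Y'\otimes E_\kappa$ such that:
\begin{enumerate}
\item the composite $Y\to Y\otimes E_\kappa\xrightarrow{\Phi}Y'\otimes E_\kappa\to Y'$ is $\varphi$;
\item for every surjection $\widetilde C\to C$, the map $\Phi$ lifts to an isomorphism between the graded polynomial $\widetilde C$-algebras on the same variables.
\end{enumerate}
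\end{lemma}

\begin{proof}
We start with a mapping cylinder construction. Let $S\to Z=S[V]$ be semifree and let $r\colon Z\to W$ be a morphism of $S$-algebras. Put $E(V)=\K[\hat v,d\hat v]_{v\in V}$, with $\deg\hat v=\deg v-1$. We construct a morphism of $S$-algebras $j\colon Z\to W\otimes E(V)$ which projects to $r$ and satisfies
\begin{equation}\label{equ.triang}
j(v)-d\hat v\in W_v:=W\otimes E(\{u\in V\mid\deg u>\deg v\}).
\end{equation}
Suppose that $j$ is defined on the variables of degree greater than $\deg v$. Then $j(dv)-r(dv)$ is a cocycle in the acyclic kernel of $W_v\to W$. Write it as $dc$ with $c$ in this kernel, and set $j(v)=d\hat v+r(v)+c$. By \eqref{equ.triang}, $W\otimes E(V)$ is the polynomial algebra over $W$ on the elements $j(v)$ and $\hat v$. If $r$ is a weak equivalence, so is $j$.

Apply this to $r=\varphi$, with $V$ the set of variables of $Y$. We obtain a semifree weak equivalence
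\[ Z_0=Y\longrightarrow Z_1=Y'\otimes E(V), \]
whose set $V_0$ of variables consists of those of $Y'$ and the $\hat v$.

Inductively, the trivial cofibration $Z_n\to Z_{n+1}=Z_n[V_n]$ has a retraction $r$. The construction, with $S=W=Z_n$, gives a semifree weak equivalence
\[ Z_{n+1}\longrightarrow Z_{n+2}=Z_n\otimes E(V_n) \]
with variables $V_{n+1}=\{\hat v\mid v\in V_n\}$. The composite $Z_n\to Z_{n+2}$ is the standard inclusion. Computing the colimit along the even and along the odd terms gives
\[ Y\otimes E(V_0)\otimes E(V_2)\otimes\cdots\;\cong\;Y'\otimes E(V)\otimes E(V_1)\otimes\cdots. \]
Tensoring with $E_\kappa$ and renaming variables gives an isomorphism $\Phi$ satisfying (1).

For (2), lift the maps $j$ successively to morphisms of graded algebras over $\widetilde C$, keeping the form \eqref{equ.triang}. This form ensures that each lifted $Z_{n+1}$ is polynomial on $V_n$ over the lifted $Z_n$, so the next lifting can be defined. Then take the colimit as before.
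\end{proof}

We shall obtain gauge transformations from the surjection $A_2=A\times_BA\to B$. If $Y$ and $Y'$ are perturbations of $R$ over $A$, then $Y\times_RY'$ has underlying graded algebra $A_2[x]$. It is a perturbation of $R$ over $A_2$.

\begin{lemma}\label{lem.double}
If $Y$ and $Y'$ are equivalent deformations, there is a weak equivalence of $A_2$-algebras $Y\times_RY\to Y\times_RY'$. If these two $A_2$-algebras are isomorphic, then $Y$ and $Y'$ are gauge equivalent.
\end{lemma}

\begin{proof}
Theorem~\ref{thm.inv} gives a weak equivalence $\varphi\colon Y\to Y'$ over $R$. Since $Y\to R$ is surjective, $\id\times\varphi$ is a weak equivalence.

Given an isomorphism, base change along the two projections $A_2\to A$ yields isomorphisms $\alpha\colon Y\to Y$ and $\beta\colon Y\to Y'$. The two composites $A_2\to B$ agree, so $\bar\alpha=\bar\beta$. Hence $\beta\alpha^{-1}\in G_R(A)$.
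\end{proof}

\begin{theorem}\label{thm.stable}
Let $A\to B$ be any surjection and $R\to X$ a semifree resolution.
\begin{enumerate}
\item Every deformation of $X$ is equivalent to a perturbation of $R\otimes E_\kappa$, provided that $R$ and some semifree representative of the deformation have at most $\kappa$ variables.
\item If $R$ has at most $\kappa$ variables, two perturbations $Y,Y'$ of $R$ define the same element of $\Def_X(A)$ if and only if $Y\otimes E_\kappa$ and $Y'\otimes E_\kappa$ are gauge equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thm.inv} and its proof, we may assume $X=R$, keeping the same semifree representative $Y$. Apply Lemma~\ref{lem.stable} to $\bar Y\to R$, and lift $\Phi$ to an isomorphism of graded algebras $Y\otimes E_\kappa\to A[x]\otimes E_\kappa$. Transporting the differential gives a perturbation of $R\otimes E_\kappa$. The inclusion of $Y$ in it is a weak equivalence, which lies over $R$ by Lemma~\ref{lem.stable}(1).

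(2) The condition is sufficient because $Y\to Y\otimes E_\kappa$ and $Y'\to Y'\otimes E_\kappa$ are weak equivalences over $R$. Conversely, if $Y$ and $Y'$ are equivalent, Lemmas~\ref{lem.double} and~\ref{lem.stable} give an isomorphism of $A_2$-algebras
\begin{equation}\label{equ.double}
(Y\times_RY)\otimes E_\kappa\cong(Y\times_RY')\otimes E_\kappa .
\end{equation}
Now apply the second part of Lemma~\ref{lem.double} to $Y\otimes E_\kappa$ and $Y'\otimes E_\kappa$.
\end{proof}

\subsection{The range of the Maurer--Cartan description}

It remains to decide when a single resolution suffices. Let $J$ be the kernel of $H^0(A)\to H^0(B)$, that is, the image of $I^0$ in $H^0(A)$.

\begin{lemma}\label{lem.absorb}
If $J$ is T-nilpotent, every perturbation $(Y,\delta)$ of $R\otimes E_\kappa$ is isomorphic, as a DG-algebra over $A$, to $Y\otimes E_\kappa$.
\end{lemma}

\begin{proof}
For $m\ge1$, an element of $Y^{-m}$ is uniquely the sum of a polynomial over $A$ in the variables of degree $>-m$ and a \emph{linear part} $\sum c_vv$, where $c_v\in Y^0$ and $v$ runs over the variables of degree $-m$. Call it \emph{unimodular off} a set $S$ of variables if the $c_v$ with $v\notin S$ generate the unit ideal. We first prove two claims, for any $S$ of cardinality less than $\kappa$.

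\smallskip
(a) \emph{For $n\ge1$ there is $u\in Y^{-n-1}$ such that $u$ and $\delta u$ are unimodular off $S$.}

Choose variables $z$ and $w=dz$ of $E_\kappa$ outside $S$, with $\deg w=-n$. The coefficient of $w$ in the linear part of $\delta z$ is $1-a$, with $a\in I^0Y^0$. The elements of $J$ are nilpotent, so $a^k=\delta\varepsilon$ for some $k\ge1$ and $\varepsilon\in A^{-1}Y^0$. Choose a variable $v\notin S\cup\{w\}$ of degree $-n$ not occurring in $\delta z$, and set $u=z+\varepsilon v$. The linear part of $u$ is $z$, and
\[ \delta u=\delta z+a^kv-\varepsilon\,\delta v . \]
The last summand has zero linear part. The coefficients of $w$ and $v$ are thus $1-a$ and $a^k$, which generate the unit ideal.

\smallskip
(b) \emph{For each variable $w$ of $E_\kappa$ of degree $0$ there is $u\in Y^{-1}$, unimodular off $S$, with $w-\delta u\in A[x]^0$.} Here $x$ denotes the variables of $R$.

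The cokernel $N$ of $A[x]^0\to H^0(Y)$ is an $H^0(A)$-module. It satisfies $N=JN$, since $R^0\to H^0(R\otimes E_\kappa)$ is onto. Hence $N=0$, and $w-\delta u_0\in A[x]^0$ for some $u_0\in Y^{-1}$. Enlarge $S$ by the variables occurring in $u_0$, take $u_1$ as in (a) with $n=1$, and set $u=u_0+\delta u_1$.

\smallskip
We now choose elements $u_\alpha$, $\alpha<\kappa$, by transfinite recursion, so that every negative degree occurs $\kappa$ times. At stage $\alpha$ we apply (a), or (b) with a new variable $w_\alpha$, to the set $S$ of variables reserved at earlier stages. We then reserve the variables occurring in the linear parts of $u_\alpha$ and, in case (a), of $\delta u_\alpha$. We also reserve one further new variable in each of these degrees. Each stage reserves finitely many variables, so $S$ always has cardinality less than $\kappa$.

A unimodular row with a zero entry is part of a basis, by elementary operations. Modulo the variables reserved earlier, each new linear part is such a row in the newly reserved variables. Hence, in each negative degree, the linear parts of the $u_\alpha$ and $\delta u_\alpha$ extend to a basis of the free $Y^0$-module on the variables of that degree. In degree $0$, the substitution $w_\alpha\mapsto\delta u_\alpha$ is an automorphism of $Y^0$. By descending induction on the degree, $Y$ is a polynomial algebra $A[y,u_\alpha,\delta u_\alpha]$ for a suitable family $y$. Note that $E=\K[u_\alpha,\delta u_\alpha]\cong E_\kappa$.

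Finally we modify the variables $y$ so that $A[y]$ is closed under $\delta$. Suppose that those of degree $>-n$ generate a DG-subalgebra $C$ over $A$, and let $y$ have degree $-n$. Then $\delta y$ is a cocycle in $C\otimes E$. As $C\to C\otimes E$ is a weak equivalence, $\delta(y-c)\in C$ for some $c\in C\otimes E$, and we replace $y$ by $y-c$. We obtain $Y\cong A[y]\otimes E_\kappa\cong Y\otimes E_\kappa$.
\end{proof}

\begin{theorem}\label{thm.optimal}
For a surjection $A\to B$ in $\CDGA_\K^{\le0}$ the following conditions are equivalent:
\begin{enumerate}
\item the kernel $J$ of $H^0(A)\to H^0(B)$ is T-nilpotent;
\item every $B$-algebra $X$ has a semifree resolution $R'$ such that
\[ \mu_{R'}\colon\MC_{R'}(A)/G_{R'}(A)\to\Def_X(A) \]
is bijective;
\item $\Def_B(A)$ is a set.
\end{enumerate}
In (2) one can take $R'=R\otimes E_\kappa$, where $R$ is any semifree resolution of $X$ and $\kappa$ is any infinite cardinal bounding the cardinality of $B$ and the number of variables of $R$.
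\end{theorem}

\begin{proof}
Assume (1) and let $R'=R\otimes E_\kappa$.

\emph{Surjectivity.} Let $Y$ be a semifree deformation of $X$. Any set of at most $\kappa$ variables of $Y$ lies in a DG-subalgebra generated over $A$ by at most $\kappa$ variables. The reduction of such a subalgebra has cardinality at most $\kappa$, and so does $H^*(\bar Y)\cong H^*(R)$. We can therefore choose such subalgebras $Y_0\subset Y_1\subset\cdots$ with two properties: $H^*(\bar Y_0)\to H^*(\bar Y)$ is onto, and every cocycle of $\bar Y_n$ which is exact in $\bar Y$ is exact in $\bar Y_{n+1}$. The inclusion $\bigcup_nY_n\to Y$ reduces to a weak equivalence, so it is one by Lemma~\ref{lem.naka}. Now apply Theorem~\ref{thm.stable}(1).

\emph{Injectivity.} The surjection $A_2\to B$ also satisfies (1). Indeed, let $(a_i,b_i)$ be a sequence in $I^0\times I^0$. For large $n$ we have $a_1\cdots a_n=d\varepsilon$ and $b_1\cdots b_n=d\varepsilon'$. The product of the first $n+1$ terms is then the differential of $(\varepsilon a_{n+1},\varepsilon'b_{n+1})\in A_2$.

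Let $Y,Y'$ be equivalent perturbations of $R'$. By \eqref{equ.double} for $R'$ and Lemma~\ref{lem.absorb} over $A_2$, the $A_2$-algebras $Y\times_{R'}Y$ and $Y\times_{R'}Y'$ are isomorphic. By Lemma~\ref{lem.double}, $Y$ and $Y'$ are gauge equivalent. This proves (2), and (2) clearly implies (3).

If (1) fails, choose $a_1,a_2,\ldots\in I^0$ such that all products $a_1\cdots a_n$ are nonzero in $H^0(A)$. The colimit $N$ of $A\xrightarrow{a_1}A\xrightarrow{a_2}\cdots$ is flat, with $\bar N=0$ and $H^0(N)\ne0$. For every cardinal $\lambda$, the trivial extension $A\oplus N^{\oplus\lambda}$ is a deformation of $B$. The cardinalities of their cohomology groups are unbounded, so $\Def_B(A)$ is a proper class.
\end{proof}

\begin{example}
In Theorem~\ref{thm.optimal} the resolution cannot be arbitrary. Let $B=\K$ and $A=\K[t,e]$, with $\deg t=0$ and $de=t^2$. Then $J^2=0$, although $I^0=(t)$ has no nonzero nilpotent element. Resolve $X=\K$ by $R=\K[x,y]$, with $\deg x=0$ and $dy=x$. By Lemma~\ref{lem.naka}, the perturbations $\delta_0y=x$ and $\delta_1y=x+tx^2$ are both equivalent to the deformation $A$.

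A gauge transformation has the form $x\mapsto x+c$, $y\mapsto y+eh$, with $c\in t\K[t]$ and $h\in\K[t,x]$. If it conjugated $\delta_0$ to $\delta_1$, we would have $tx^2+t^2h=c$. This is impossible modulo $t^2$. So $\mu_R$ is not injective, whereas $\mu_{R\otimes E_\kappa}$ is bijective for $\kappa\ge|\K|$.
\end{example}

\end{document}
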